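# Local Preparation of Short-Range Correlated Free-Fermion States And An Infinite Family of Mixed-State Phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classification of mixed-state phases starts with deciding which states can be made by shallow local circuits. Pure and thermal fermionic Gaussian states with exponentially decaying correlations can be made in this way if ancillas may be discarded. We determine, in every dimension, whether the same holds for all such Gaussian states. It holds on the line, and for periodic states in the plane, with a light cone logarithmic in the linear size $L$. It fails for non-periodic states in the plane and for periodic states in dimension three and higher. For each integer $m\ge0$ we construct a translation-invariant Gaussian state on $\mathbb Z^3$, with finite-range correlations, for which a light cone of order $L^{3/(5+2m)}$ is necessary and sufficient. Below this scale the state is asymptotically orthogonal to every mixture of circuit outputs, even with interacting gates and unlimited ancillas. Hence free fermions with finite-range correlations realize infinitely many mixed-state phases, with no symmetry imposed. We also show that the optimal worst-case error in the two-point function at light cone $r$ is of order $r^{-2}$ in every dimension $d\ge2$.

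## 1 Introduction

A basic question about a many-body state is whether its entanglement is of short range. A mixed state is called trivial if a shallow circuit of local channels prepares it from a product state. Two states are in the same phase if such circuits convert each into the other (Coser and Pérez-García, 2019; Sang et al., 2024). A weaker notion of triviality asks only for a mixture of outputs of shallow circuits (Hastings, 2011; Chen and Grover, 2024). Decay of correlations does not imply either property in general, as topological order shows.

Gaussian states of fermions are the natural class in which to expect the implication. Even a Chern insulator can be prepared together with its conjugate, which is then discarded. The argument takes a square root of the two-point function. When the spectrum of that matrix is separated from zero, apart from zero itself, the square root is local by polynomial approximation (Demko et al., 1984). This covers pure states and thermal states. To our knowledge the general case has remained open. The difficulty is that the square root loses its locality when the spectrum accumulates at zero.

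We answer the question in all dimensions. The table records whether every Gaussian state with exponentially decaying correlations is trivial. It is the same for both notions of triviality.

| | $d=1$ | $d=2$ | $d\ge3$ |
|---|---|---|---|
| periodic states | yes | yes | no |
| all states | yes | no | no |

The paper makes three contributions. First, we prove the positive entries (Theorem 3.1). On a box of side $L$, a Gaussian circuit with light cone $O(\log(L/\delta))$ achieves trace distance $\delta$. No spectral condition is needed.

Second, we prove the negative entries and find the exact cost of preparing the three-dimensional examples (Theorems 4.1 and 4.3). For these, the distance to the states of light cone $r$ is governed by the single quantity $L^3/r^{5+2m}$. The distance tends to one when this quantity diverges, and to zero when it vanishes. The exponent $3/(5+2m)$ is a phase invariant, so different values of $m$ give different phases. The main tool is a quadratic observable whose expectation is nonnegative in all shallow states and negative in ours.

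Third, we treat local accuracy. The two-point function of every short-range correlated Gaussian state can be reproduced to within $O(r^{-2})$ in operator norm with light cone $r$. Our examples show that this order is optimal for every $d\ge2$ (Theorem 3.2).

Earlier work approaches preparation through the Markov property. Brandão and Kastoryano (2019) obtain shallow circuits from uniform clustering together with decay of conditional mutual information. Negari et al. (2026) prove that, for clustering Gaussian states, this information is $O(1/r)$ between fixed regions separated by a buffer of width $r$. Newsom and Levin (2026) show that its decay can be algebraic even on the line, so exponential Markov estimates are unavailable. Known mechanisms for long-range entanglement of mixed states include anomalies (Lessa et al., 2025) and strong translation symmetry (Lessa and Lu, 2026; Thorngren et al., 2026). Ma and Turzillo (2024) compare the definitions of triviality and note that the relation between the two above is unclear. For Gaussian states they agree up to a volume factor in the error (Corollary 2.5).

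Two other lines of work supply ingredients. Decompositions of covariance matrices are a known test for network correlations (Åberg et al., 2020). The preprint arXiv:2612.27185 decides which fermionic Gaussian states can be prepared in a network, allowing non-Gaussian sources. Our Proposition 2.4 is a light-cone criterion of this kind, and we claim no novelty for it. The obstruction itself comes from real algebra. In three variables, nonnegative trigonometric polynomials need not be sums of squares (Scheiderer, 2000), and in two variables there are no degree bounds (Scheiderer, 2005). We use the biquadratic form of Choi and Lam (1977). What we add is the passage from these algebraic facts to sharp bounds on many-body states.

Section 2 sets up the problem and reduces it to the two-point function. Section 3 contains the preparation theorems and Section 4 the counterexamples. Remarks, auxiliary lemmas and all proofs are in the appendices.

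## 2 Local preparation for general Gaussian states

We use the maximum norm $|x|$ on $\mathbb Z^d$ and $\mathbb R^d$, and put $\Lambda_L=\{1,\dots,L\}^d$. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. The letters $K,c$ denote positive constants independent of $L$ and $r$, which may change from line to line. A matrix has *range* $r$ if its entries vanish between sites at distance greater than $r$.

Each site carries $N$ fermionic modes, that is, $2N$ Majorana operators. We write them as $\gamma_a$, with $\{\gamma_a,\gamma_b\}=2\delta_{ab}$, and $x_a$ is the site of $\gamma_a$. All states commute with fermion parity. The *Green matrix* of a state $\sigma$ is
$$G(\sigma)_{ab}=\tfrac12\operatorname{Tr}(\sigma\gamma_a\gamma_b).$$
It satisfies $G\ge0$ and $G+G^T=I$, and we call any such matrix *admissible*. An admissible matrix on a finite set of sites determines a Gaussian state $\rho_G$ by Wick's rule. For admissible $G$ on $\mathbb Z^d$, let $\rho_{G,L}$ be the Gaussian state of the compression $G_{\Lambda_L}$.

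We also use the matrix $C(\sigma)_{xy}=\operatorname{Tr}(\sigma c_y^*c_x)$, where $c_x$ are the annihilation operators and mode labels are suppressed. After an on-site unitary change of basis, the diagonal blocks of $G$ are $I-C$ and $C^T$. Every $C$ with $0\le C\le I$ defines a *number-conserving* Gaussian state, for which
$$G\cong(I-C)\oplus C^T.\tag{2.1}$$

### 2.1 Short-range entangled states and phases

**Definition 2.1.** An even unitary $U$ has *light cone* $r$ if, for each field operator $A$ at a site $x$, the operator $U^*AU$ is supported within distance $r$ of $x$. A channel has light cone $r$ if it adds finitely many ancilla modes in the vacuum at lattice sites, applies such a unitary, and discards some modes. We denote by $\mathcal P_r$ the set of states that these channels produce from the vacuum $|0\rangle$, and by $\mathcal S_r$ its convex hull.

There is no bound on the number of ancillas, and $U$ need not be Gaussian. A depth-$r$ circuit of nearest-neighbour channels has light cone $r$. The mixtures in $\mathcal S_r$ may have classical correlations of any range. For a set $\mathcal C$ of states, put
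$$\Delta(\rho,\mathcal C)=\inf_{\sigma\in\mathcal C}\tfrac12\|\rho-\sigma\|_1\in[0,1].$$

**Definition 2.2.** Admissible matrices $G,G'$ on $\mathbb Z^d$ are in the *same phase* if channels of light cone $L^{o(1)}$ convert $\rho_{G,L}$ into $\rho_{G',L}$, and conversely, with trace-norm error tending to zero. The phase of the vacuum is called *trivial*. The *preparation exponent* of $G$ is
$$\alpha(G)=\inf\{\alpha>0:\ \Delta(\rho_{G,L},\mathcal S_{L^\alpha})\to0\}.$$

Light cones add under composition, and channels contract the trace norm. Hence $\alpha$ is constant on each phase and vanishes on the trivial phase. The usual definition allows only polylogarithmic light cones. Our positive results meet that requirement, and allowing $L^{o(1)}$ only strengthens our negative results.

**Assumption 2.3 (Short-range correlations).** The matrix $G$ is admissible on $\mathbb Z^d$, and $|G_{ab}|\le Ke^{-\mu|x_a-x_b|}$ for some $K,\mu>0$.

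We call $G$ *periodic* if it is invariant under a subgroup of translations of finite index.

### 2.2 Reduction to the Green matrix

On a finite set $\Lambda$ of sites, let $\Sigma_r$ be the cone of finite sums $\sum_tv_tv_t^*$ in which each vector $v_t$ has support of diameter at most $r$. This cone is preserved by transposition, compression and on-site changes of basis.

**Proposition 2.4.** *Let $r\ge1$.*

*(i) If $\sigma\in\mathcal S_r$, then $G(\sigma)$ and $C(\sigma)$ belong to $\Sigma_{2r}$.*

*(ii) If $G\in\Sigma_r$ is admissible, then $\rho_G\in\mathcal P_{2r}$. The unitary can be taken to be a Gaussian circuit of depth $2^d$ whose gates act on cubes of side $O(r)$.*

The criterion is stable under approximation. Below, $\operatorname{dist}$ refers to the operator norm.

**Corollary 2.5.** *There is a constant $K_d$ such that, for every admissible $G$ on a finite set $\Lambda$ and every integer $r\ge1$,*
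$$\operatorname{dist}(G,\Sigma_{2r})\le\Delta(\rho_G,\mathcal S_r),\qquad
\Delta(\rho_G,\mathcal P_{4r})\le K_dN|\Lambda|\operatorname{dist}(G,\Sigma_r).$$
*In particular, $\Delta(\rho_G,\mathcal P_{8r})\le K_dN|\Lambda|\,\Delta(\rho_G,\mathcal S_r)$.*

For $G$ on $\mathbb Z^d$ we therefore study
$$e_r(G)=\sup_L\operatorname{dist}(G_{\Lambda_L},\Sigma_r).$$

## 3 Efficient preparation for short-range correlated states

The first theorem gives the positive entries of the table. Case (c) is the standard one discussed in the introduction, and is included for comparison.

**Theorem 3.1.** *Let Assumption 2.3 hold, together with one of the following:*

*(a) $d=1$;*

*(b) $d=2$ and $G$ is periodic;*

*(c) $d$ is arbitrary and $G$ has no spectrum in $(0,\lambda)$ for some $\lambda\in(0,1)$.*

*Then $e_r(G)\le Ke^{-cr}$ and $\Delta(\rho_{G,L},\mathcal P_r)\le KL^de^{-cr}$. In particular, $G$ is in the trivial phase.*

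Without these conditions a polynomial estimate survives.

**Theorem 3.2.** *Under Assumption 2.3, for all $L,r\ge1$ there is a Gaussian state $\sigma\in\mathcal P_{2r}$ with*
$$\|G_{\Lambda_L}-G(\sigma)\|\le Kr^{-2},$$
*and $e_r(G)\le Kr^{-2}$. For every $d\ge2$ there is an admissible $G$ of finite range with $e_r(G)\ge cr^{-2}$ for all $r\ge1$. For $d\ge3$ it can be chosen translation invariant.*

By Proposition 2.4(i), interacting gates and mixtures cannot improve the order $r^{-2}$.

## 4 Long-range entanglement for states with finite-range correlations

All examples have three modes per site and conserve particle number. They are built from the Choi–Lam matrix
$$M(s_1,s_2,s_3)=\begin{pmatrix}s_1^2+s_2^2&-s_1s_2&-s_1s_3\\-s_1s_2&s_2^2+s_3^2&-s_2s_3\\-s_1s_3&-s_2s_3&s_3^2+s_1^2\end{pmatrix},\tag{4.1}$$
which satisfies $0\le M(s)\le3I$ for $s\in[-1,1]^3$ (Lemma B.4). Put $\kappa=1/81$ and
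$$(D_jf)(x)=\frac{f(x+\mathbf e_j)-f(x-\mathbf e_j)}{2\mathrm i}.$$
The operators $D_j$ are self-adjoint, commute, and have symbols $\sin k_j$.

### 4.1 Periodic states in dimension three and higher

For an integer $m\ge0$, let $G_m$ be the Green matrix on $\mathbb Z^3$ defined through (2.1) by
$$C_m=\kappa\,D_3^{2m}M(D_1,D_2,D_3).$$
It is translation invariant and has range $2m+2$. Regions further apart than this are in an exact product state.

**Theorem 4.1.** *For each $m\ge0$ there are $c,K>0$ such that, for all $L,r\ge1$,*
$$1-2\exp\Big(-\frac{cL^3}{r^{5+2m}}\Big)\le\Delta(\rho_{G_m,L},\mathcal S_r)\le\Delta(\rho_{G_m,L},\mathcal P_r)\le\frac{KL^3}{r^{5+2m}}.$$
*Consequently $\alpha(G_m)=3/(5+2m)$.*

For instance, $G_0$ has no correlations beyond distance two, yet its preparation needs a light cone of order $L^{3/5}$.

**Corollary 4.2.** *For every $d\ge3$, translation-invariant Gaussian states with finite-range correlations realize infinitely many distinct phases. For $d=3$, the states $G_0,G_1,\dots$ lie in pairwise distinct nontrivial phases.*

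### 4.2 Non-periodic states in the plane

Periodicity cannot be dropped from Theorem 3.1(b). Fix $\beta\in(0,1/2)$ and let $Q_j=(2^j,2^{j+1}]^2\cap\mathbb Z^2$. Let $G^\beta$ be defined through (2.1) by
$$C^\beta=\kappa\sum_{j\ge0}\mathbf 1_{Q_j}\,M(D_1,D_2,2^{-\beta j})\,\mathbf 1_{Q_j}.$$
This matrix has range two.

**Theorem 4.3.** *There are $c,K>0$ such that, for all large $L$,*
$$\Delta(\rho_{G^\beta,L},\mathcal S_{cL^\beta})\ge1-\exp(-cL^{2-4\beta}),\qquad
\Delta(\rho_{G^\beta,L},\mathcal P_{KL^\beta\log L})\le KL^{-2}.$$
*Consequently $\alpha(G^\beta)=\beta$.*

## Appendix A. Additional remarks

A third proposed test of triviality asks whether the density matrix, viewed as a vector in a doubled space, is short-range entangled (Ma and Turzillo, 2024). This test does not detect our examples. In an eigenbasis of $C$, a mode of occupation $\lambda$ contributes the factor $(1-\lambda)|00\rangle+\lambda|11\rangle$. The normalized doubled state is therefore
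$$\exp\Big(\sum_{x,y}\Theta_{xy}c_x^*\tilde c_y^*-\text{h.c.}\Big)|0\rangle,\qquad\Theta=\arctan\big(C(I-C)^{-1}\big).$$
Since $C$ has finite range and $\|C\|\le1/27$, the power series shows that $\Theta$ decays exponentially. So a quasi-local Hamiltonian produces the doubled state in unit time.

The phases of Section 4 are not stable against noise. Replacing $G$ by $(1-p)G+pI/2$, with $p>0$ fixed, puts us in case (c) of Theorem 3.1. We also do not claim that $\alpha$ is a complete invariant. Finer definitions of phase, such as those requiring local reversibility, inherit our separations, but Theorem 3.1 makes no assertion about them.

## Appendix B. Auxiliary lemmas

The first lemma is the trace-distance bound of Bittel et al. (2025), written for Green matrices.

**Lemma B.1.** *For admissible $G,G'$ on a finite set, $\|\rho_G-\rho_{G'}\|_1\le\|G-G'\|_1$.*

The next lemma absorbs banded errors into the cone $\Sigma_{2r}$.

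**Lemma B.2.** *If $E$ is Hermitian and has integer range $r\ge1$, then $E+3^d\|E\|I\in\Sigma_{2r}$.*

*Proof.* Partition the lattice into cubes with $r^d$ sites. The block $E_{QQ'}$ vanishes unless $Q$ and $Q'$ are equal or adjacent. The matrices
$$E_{QQ}+\|E\|\mathbf 1_Q,\qquad E_{QQ'}+E_{Q'Q}+\|E\|(\mathbf 1_Q+\mathbf 1_{Q'})$$
are positive semidefinite, and for adjacent cubes their supports have diameter at most $2r$. Sum them over cubes and unordered adjacent pairs. Each cube occurs at most $3^d$ times. ∎

The following local factorization is what makes the periodic plane special. Results of this type are known; see Fernando et al. (2006) and, for matrix polynomials, Dritschel et al. (2026). We derive the version we need from the theorem of Bochnak and Risler (1975) that a nonnegative real-analytic germ in two variables is a sum of two squares of such germs.

**Lemma B.3.** *Let $T$ be a real-analytic, positive semidefinite Hermitian matrix function near $0\in\mathbb R^2$. Then $T=S^*S$ near $0$ for a real-analytic complex matrix function $S$.*

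*Proof.* We may assume $T\ne0$. Let $O$ be the ring of convergent complex power series in two variables, with the involution $*$ that conjugates coefficients. It is a regular local ring of dimension two, and hence has unique factorization. Let $\mathbb K$ be its fraction field.

A nonzero diagonal entry $T_{aa}$ equals $f^*f$ for some $f\in O$, by the Bochnak–Risler theorem. The Schur complement of this entry, multiplied by $T_{aa}$, is analytic and positive semidefinite. By induction, $T=Z^*Z$ with $Z\in\mathbb K^{l\times n}$. The rows of $Z$ are in echelon form up to a permutation of columns, so $Z$ has rank $l$.

Call a finitely generated $O$-submodule spanning $\mathbb K^l$ a lattice. For a lattice $X$, put
$$X^\#=\{v\in\mathbb K^l:\ u^*v\in O\text{ for all }u\in X\}.$$
This is again a lattice. It is free, because the dual of a finitely generated module over a regular local ring of dimension two is free.

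Let $X_0=O^l$ and $X_1=ZO^n$. Then $X_0^\#=X_0$, and $X_1\subset X_1^\#$ since $T$ has entries in $O$. Define
$$X=X_1+(X_1^\#\cap X_0).$$
We have $X_1\subset X\subset X^\#$.

For an irreducible $p\in O$, let $O_p$ be obtained by inverting all elements prime to $pp^*$. This is a principal ideal domain stable under $*$. Localization commutes with sums, intersections and duals of lattices. Over $O_p$, duality is an involution that exchanges sums and intersections. Hence, after localization,
$$X^\#=X_1^\#\cap(X_1+X_0)=X_1+(X_1^\#\cap X_0)=X,$$
where the middle equality uses $X_1\subset X_1^\#$.

Let the columns of $E$ be an $O$-basis of $X^\#$, and put $H=E^*E$. We have shown that $X^\#$ is self-dual over each $O_p$. So $H$ and $H^{-1}$ have entries in $\bigcap_pO_p=O$. The matrix $H$ is positive semidefinite on a dense set of real points and invertible at $0$. It therefore has an analytic positive square root near $0$. Finally $Z=EV$ with $V$ over $O$, since $X_1\subset X^\#$. Take $S=H^{1/2}V$. ∎

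The identity in the next lemma is a real form of one found by Doherty et al. (2002).

**Lemma B.4.** *Let $h=s_1^2+s_2^2+s_3^2$. Then $hM(s)=Z(s)^TZ(s)$ for a real matrix $Z$ of quadratic forms. Moreover, $0\le M(s)\le2hI$ on $\mathbb R^3$, and $M(s)\le3I$ on $[-1,1]^3$.*

*Proof.* With indices modulo three, put
$$a_i=s_i^2y_i-s_is_{i+1}y_{i+1},\qquad b_i=s_{i+1}^2y_i-s_is_{i+2}y_{i+2},\qquad t_i=s_{i+1}s_{i+2}y_i.$$
Then
$$h\,y^TM(s)y=\frac12\sum_{i=1}^3\big[a_i^2+b_i^2+(a_i+b_i)^2+(t_i-t_{i+1})^2\big].$$
Indeed, on both sides $y_1^2$ has coefficient $h(s_1^2+s_2^2)$ and $y_1y_2$ has coefficient $-2hs_1s_2$, and the other coefficients follow by cyclic symmetry. The upper bounds follow from $M(s)=\operatorname{diag}(2s_i^2+s_{i+1}^2)-ss^T$. ∎

We now construct the observable behind all lower bounds. Its finite-dimensional starting point is a witness for the indecomposability of the Choi map, of the kind introduced by Størmer (1982).

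**Lemma B.5.** *There are $\eta,R_0,K_0>0$ with the following property. For each real $R\ge R_0$ there is a Hermitian matrix $w$ on $\ell^2(\mathbb Z^2;\mathbb C^3)$, supported in a square of side $K_0R$, such that*

*(i) $v^*wv\ge0$ whenever the support of $v$ has diameter at most $\eta R$;*

*(ii) $\operatorname{Tr}\big(wM(D_1,D_2,R^{-1})\big)\le-R^{-2}$;*

*(iii) $\|w\|_1+R\|D_iw\|_1+R^2\|D_iD_jw\|_1\le K_0$ for $i,j\in\{1,2\}$.*

*Proof. Step 1: a finite-dimensional witness.* Let $E_{ab}$ be the $3\times3$ matrix units, with indices modulo three. Then $M(s)=\sum_{i,j}s_is_jM^{ij}$, where
$$M^{ii}=E_{ii}+E_{i-1,i-1},\qquad M^{ij}=-\tfrac12(E_{ij}+E_{ji})\quad(i\ne j).$$
Define real symmetric matrices $A^{ij}=A^{ji}$ by
$$A^{ii}=5E_{ii}+2E_{i-1,i-1}+9E_{i+1,i+1},\qquad A^{ij}=4(E_{ij}+E_{ji})\quad(i\ne j).$$
The $9\times9$ matrix $(A^{ij})$ splits into one $3\times3$ block, with diagonal entries $5$ and off-diagonal entries $4$, and three blocks $\left(\begin{smallmatrix}2&4\\4&9\end{smallmatrix}\right)$. Its eigenvalues exceed $1/6$. On the other hand,
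$$\sum_{i,j}\operatorname{tr}(M^{ij}A^{ij})=3\cdot7-6\cdot4=-3.\tag{B.1}$$

*Step 2: a kernel that is positive on small sets.* For a smooth matrix function $p$ on $\mathbb R^2$ with $p(-x)=p(x)^*$, put
$$\tau(p)=\operatorname{tr}\big[M(-\mathrm i\partial_1,-\mathrm i\partial_2,1)p\big](0),\qquad Q_p(v)=\sum_{x,y}v(x)^*p(x-y)v(y),$$
where $v:\mathbb R^2\to\mathbb C^3$ has finite support. Let
$$p_0(x)=A^{33}+\mathrm i\sum_{j\le2}x_jA^{j3}-\frac12\sum_{i,j\le2}x_ix_jA^{ij}.$$
By (B.1), $\tau(p_0)=-3$. For any centre $z\in\mathbb R^2$ and $i,j\le2$, define
$$u_3=\sum_yv(y),\qquad u_j=-\mathrm i\sum_y(y-z)_jv(y),\qquad u_{ij}(z)=\sum_y(y-z)_i(y-z)_jv(y).$$
Substituting $x-y=(x-z)-(y-z)$ gives
$$Q_{p_0}(v)=\sum_{i,j\le3}u_i^*A^{ij}u_j-\operatorname{Re}\sum_{i,j\le2}u_3^*A^{ij}u_{ij}(z).$$
The first sum is at least $\|u_3\|^2/6$, and $\|A^{ij}\|\le9$. Completing the square, we obtain
$$Q_{p_0}(v)\ge-500\sum_{i,j\le2}\|u_{ij}(z)\|^2\qquad\text{for every }z.\tag{B.2}$$

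Fix a real $\theta\in C_c^\infty(\mathbb R^2)$ equal to one on $[-2,2]^2$. For $0<\eta<1$, put $\psi_{ij}(x)=x_ix_j\theta(x/\eta)$ and
$$p_1(x-y)=\frac{I}{(2\eta)^2}\sum_{i,j\le2}\int\psi_{ij}(x-z)\psi_{ij}(y-z)\,dz.$$
Suppose the support of $v$ has diameter at most $\eta$ and contains $x_0$. For $|z-x_0|\le\eta$ we have $\sum_y\psi_{ij}(y-z)v(y)=u_{ij}(z)$. Thus $Q_{p_1}(v)$ is at least the average of $\sum_{i,j}\|u_{ij}(z)\|^2$ over these $z$. By (B.2), the kernel $p=p_0+500p_1$ satisfies $Q_p(v)\ge0$.

By scaling, $p_1(x)$ is $\eta^4$ times a fixed smooth function of $x/\eta$. Hence $\tau(p_1)=O(\eta^2)$. Fix $\eta$ so small that $\tau(p)<-2$.

*Step 3: cutoff and sampling.* Let $\chi\in C_c^\infty(\mathbb R^2)$ be real with $\int\chi^2=1$, and put $\mathcal K(x,y)=\chi(x)p(x-y)\chi(y)$. Since $\int\chi\,\partial_j\chi=0$, the Leibniz rule and an integration by parts give
$$\mathcal T:=\int\operatorname{tr}\big[M(-\mathrm i\partial_{x_1},-\mathrm i\partial_{x_2},1)\mathcal K(x,y)\big]_{y=x}\,dx=\tau(p)+O\big(\|\nabla\chi\|_{L^2}^2\big).$$
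Dilate $\chi$, keeping its normalization, until $\mathcal T<-2$. Now set
$$w(x,y)=R^{-2}\mathcal K(x/R,y/R),\qquad x,y\in\mathbb Z^2.$$
Property (i) follows from Step 2. By Taylor's formula and convergence of Riemann sums, $R^2\operatorname{Tr}(wM(D_1,D_2,R^{-1}))\to\mathcal T$ as $R\to\infty$. This gives (ii).

For (iii), expand $\mathcal K$ in a Fourier series in $(x,y)$ on a fixed cube containing its support in the interior. The coefficients are absolutely summable. Each product of exponentials, restricted to the cube, sampled and multiplied by $R^{-2}$, is a rank-one matrix of bounded trace norm. Hence $\|w\|_1\le K$. The matrices $RD_iw$ and $R^2D_iD_jw$ are samples of difference quotients of $\mathcal K$. These are bounded in $C^\infty$ and have a common compact support, so the same argument applies. ∎

The last lemma turns many weak local witnesses into one test that works against all of $\mathcal S_r$.

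**Lemma B.6.** *Let $\rho$ be the number-conserving Gaussian state of a matrix $C$ on a finite set. Let $B_1,\dots,B_n$ be subsets at mutual distances greater than $2r$, such that $C$ vanishes between different $B_t$. Let $w_t$ be a Hermitian matrix supported in $B_t$, with $v^*w_tv\ge0$ whenever the support of $v$ has diameter at most $2r$. Suppose that, for some $K\ge1$ and $0<a\le1$,*
$$\|w_t\|_1\le K,\qquad-Ka\le\operatorname{Tr}(w_tC)\le-a,\qquad\operatorname{Tr}(w_tCw_t)\le Ka.$$
*Then $\Delta(\rho,\mathcal S_r)\ge1-\exp\big(-na/(32K^2)\big)$.*

*Proof.* Put $W_t=\sum_{x,y}(w_t)_{xy}c_x^*c_y$. These operators are even and commute, and $\|W_t\|\le\|w_t\|_1\le K$. With $\zeta=1/(8K^2)$, the operator
$$Y=\prod_{t=1}^n(1-\zeta W_t)$$
is positive and invertible.

Let $\sigma\in\mathcal P_r$ be produced by $U$. The even operators $U^*W_tU$ have disjoint supports, so vacuum expectations factorize:
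$$\operatorname{Tr}(\sigma Y)=\prod_t\big(1-\zeta\operatorname{Tr}(w_tC(\sigma))\big).$$
By Proposition 2.4(i), each factor lies in $(0,1]$. Thus $\operatorname{Tr}(\sigma Y)\le1$, and by linearity this holds for all $\sigma\in\mathcal S_r$.

The state $\rho$ also factorizes over the sets $B_t$. By Wick's rule,
$$\operatorname{Tr}(\rho W_t^2)=(\operatorname{Tr}w_tC)^2+\operatorname{Tr}\big(Cw_t(I-C)w_t\big)\le2K^2a.$$
Since $(1-u)^{-1}\le1+u+2u^2$ for $|u|\le1/2$,
$$\operatorname{Tr}(\rho Y^{-1})\le(1-\zeta a+4\zeta^2K^2a)^n\le\exp\big(-na/(16K^2)\big).$$

Measure $Y$, and let $p_y,q_y$ be the probabilities of the outcome $y$ under $\rho$ and $\sigma$. By the Cauchy–Schwarz inequality,
$$1-\tfrac12\|\rho-\sigma\|_1\le\sum_y\min(p_y,q_y)\le\sum_y\sqrt{p_yq_y}\le\big(\operatorname{Tr}(\rho Y^{-1})\operatorname{Tr}(\sigma Y)\big)^{1/2}.\qquad∎$$

## Appendix C. Proofs of the main results

**Proof of Proposition 2.4.** (i) By convexity we may assume that $\sigma\in\mathcal P_r$, with unitary $U$. Put $\xi_a=U^*\gamma_aU|0\rangle$ and expand it in the occupation basis $|S\rangle$ of all modes, including ancillas. The operator $U^*\gamma_aU$ is odd and supported within distance $r$ of $x_a$. Hence $\xi_a(S)\ne0$ only if $S$ is a nonempty set of modes within distance $r$ of $x_a$.

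For fixed $S$, the vector $v_S(a)=\overline{\xi_a(S)}/\sqrt2$ is therefore supported within distance $r$ of any one mode of $S$. Since $G(\sigma)_{ab}=\frac12\langle\xi_a,\xi_b\rangle$, we get $G(\sigma)=\sum_Sv_Sv_S^*\in\Sigma_{2r}$. The matrix $C(\sigma)^T$ is a diagonal block of $G(\sigma)$ after an on-site change of basis, so $C(\sigma)\in\Sigma_{2r}$ as well.

(ii) We use commuting swaps, as in Arrighi et al. (2011). Write $G=\sum_tv_tv_t^*$. For each $t$, place an ancilla with annihilation operator $b_t$ at a site in the support of $v_t$, and put
$$\gamma'_a=\sqrt2\sum_t\big(v_t(a)b_t+\overline{v_t(a)}\,b_t^*\big).$$
These operators are self-adjoint and anticommute with every $\gamma_b$. They satisfy
$$\{\gamma'_a,\gamma'_b\}=2(G_{ab}+G_{ba})=2\delta_{ab},\qquad\langle0|\gamma'_a\gamma'_b|0\rangle=2G_{ab},$$
and their vacuum moments obey Wick's rule.

The even unitaries $\exp(\frac\pi4\gamma_a\gamma'_a)$ commute, and their product $U$ satisfies $U^*\gamma_aU=\gamma'_a$. Hence $U|0\rangle$ restricts to $\rho_G$. Each factor is supported within distance $r$ of $x_a$. Because the factors commute, $U$ has light cone $2r$. To obtain the circuit, group the factors according to the cube of side $\lceil2r\rceil+1$ containing $x_a$, and colour the cubes by the parities of their coordinates. ∎

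**Proof of Corollary 2.5.** For a unit vector $v$, put $A=\sum_av_a\gamma_a$. Then $\{A^*,A\}=2$, so $0\le\frac12A^*A\le1$. The expectation of $\frac12A^*A$ is $v^*Gv$. Therefore $\|G(\rho)-G(\sigma)\|\le\frac12\|\rho-\sigma\|_1$, and the first inequality follows from Proposition 2.4(i).

Now let $F\in\Sigma_r$ and $\delta=\|G-F\|$. The matrix $E=I-F-F^T$ is real symmetric, has range $r$, and satisfies $\|E\|\le2\delta$. With $\lambda=2\cdot3^d\delta$, put
$$G'=\frac{F+\frac12(E+\lambda I)}{1+\lambda}.$$
Then $G'+G'^T=I$, and $G'\in\Sigma_{2r}$ by Lemma B.2. Also $\|G-G'\|\le(2+3^{d+1})\delta$. Proposition 2.4(ii) gives $\rho_{G'}\in\mathcal P_{4r}$, and Lemma B.1 gives $\frac12\|\rho_G-\rho_{G'}\|_1\le N|\Lambda|\,\|G-G'\|$. ∎

**Proof of Theorem 3.1.** By Corollary 2.5 it suffices to bound $e_r(G)$ for large $r$.

(a) We use banded truncation in place of Toeplitz structure, as is done for non-stationary covariance matrices by Ding and Zhou (2019). Delete the entries of $G_{\Lambda_L}$ at distance greater than $r$. By the Schur test, this changes the matrix by at most $\delta=Ke^{-\mu r}$. Adding $2\delta I$ gives a positive definite matrix $F$ of range $r$. Its block Cholesky factorization $F=ZZ^*$ preserves the bandwidth, so each column of $Z$ is supported in an interval $[x,x+r]$. Thus $F\in\Sigma_r$ and $e_r(G)\le3\delta$.

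(b) After enlarging the unit cell, which changes ranges by a constant factor, $G$ has a real-analytic symbol $\widehat G(k)\ge0$ on the torus. Near a point $q$, use the coordinates $t_j=\sin(k_j-q_j)$. By Lemma B.3 and compactness, there are $\epsilon,K>0$ such that for every $q$,
$$\widehat G(k)=S_q(t)^*S_q(t)\qquad\text{for real }k\text{ with }|k-q|\le\epsilon,$$
where $S_q$ is holomorphic and bounded by $K$ on the polydisc $|t_j|\le4\epsilon$.

Let $S_{q,n}$ be the Taylor polynomial of $S_q$ of total degree $n\ge1$, regarded as a trigonometric polynomial in $k$. By Cauchy's estimates, it differs from $S_q$ by at most $K2^{-n}$ when $|k-q|\le\epsilon$. On the whole torus its norm is at most $K_1^n$, for a constant $K_1$.

For an integer $J\ge1$, put $\omega(k)=\prod_{j=1}^2\cos^{2Jn}(k_j/2)$ and $P=2Jn+1$. Let $q$ run over the uniform $P\times P$ grid on the torus. Since $\omega^2$ has degree less than $P$ in each variable, $\Omega=\sum_q\omega(k-q)^2$ does not depend on $k$. Taking $k$ in the grid shows $\Omega\ge1$. Define
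$$\widehat F(k)=\Omega^{-1}\sum_q\omega(k-q)^2S_{q,n}(k)^*S_{q,n}(k).$$
Separating the terms with $|k-q|\le\epsilon$ from the rest gives
$$\|\widehat F(k)-\widehat G(k)\|\le K2^{-n}+(K_1^{2n}+1)P^2\cos^{4Jn}(\epsilon/2).$$
For a large fixed $J$, this is at most $K2^{-n}$. The operator $F$ is a finite sum of terms $Z^*Z$ with $Z$ of range $(J+1)n$. Hence its compressions lie in $\Sigma_{2(J+1)n}$. Take $n$ proportional to $r$.

(c) This is the polynomial approximation argument of Demko et al. (1984). Write $t^{-1/2}=\sum_ja_j(1-t)^j$, where $0<a_j\le1$, and put $Z_n=G\sum_{j<n}a_j(I-G)^j$. Then $\|Z_n-G^{1/2}\|\le(1-\lambda)^n$.

The Schur norm with weight $e^{\mu|x_a-x_b|/2}$ is submultiplicative and finite on $G$, so it is at most $K^n$ on $Z_n$. Truncating $Z_n$ to range $r/2$ thus costs at most $K^ne^{-\mu r/4}$. If $n$ is a small multiple of $r$, the truncation $Z$ satisfies $\|Z^*Z-G\|\le Ke^{-cr}$. The compressions of $Z^*Z$ lie in $\Sigma_r$. ∎

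**Proof of Theorem 4.1.** *Lower bound.* Let $w$ be given by Lemma B.5. Fix a nonzero real $\varphi\in C_c^\infty(\mathbb R)$, and let $g\in\ell^2(\mathbb Z)$ be the unit vector proportional to $e^{\mathrm ix_3/R}\varphi(x_3/(JR))$. For fixed $J$ and each integer $p\ge0$,
$$R^p\langle g,D_3^pg\rangle\longrightarrow\frac{\int\varphi\,(1-\mathrm iJ^{-1}\partial)^p\varphi}{\int\varphi^2}\qquad(R\to\infty).\tag{C.1}$$
The right side tends to one as $J\to\infty$.

Put $\widetilde w=w\otimes gg^*$, and write $M(D_1,D_2,s)=M_0+sM_1+s^2M_2$. Then
$$R^{2m+2}\operatorname{Tr}(\widetilde wC_m)=\kappa\sum_{p=0}^2\big[R^{2-p}\operatorname{Tr}(wM_p)\big]\big[R^{2m+p}\langle g,D_3^{2m+p}g\rangle\big].$$
The first brackets are bounded by Lemma B.5(iii), and their sum is at most $-1$ by (ii). Fix $J$ large. By (C.1) there is $R_1\ge1$ such that, for $R\ge R_1$ and $a=\frac\kappa2R^{-2m-2}$,
$$-Ka\le\operatorname{Tr}(\widetilde wC_m)\le-a.\tag{C.2}$$
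Moreover $\|\widetilde w\|_1\le K_0$. By Lemma B.4, Lemma B.5(iii) and (C.1),
$$\operatorname{Tr}(\widetilde wC_m\widetilde w)\le2\kappa\sum_{j=1}^3\|D_3^mD_j\widetilde w\|_2^2\le Ka.$$
Suppose the support of $v$ has diameter at most $\eta R$. The same is then true of $v'(x_1,x_2)=\sum_{x_3}\overline{g(x_3)}v(x)$. Hence $v^*\widetilde wv=v'^*wv'\ge0$.

Given $r\ge1$, take $R=\max(R_1,2r/\eta)$, which is comparable to $r$. For a suitable constant $K_2$, the box $\Lambda_L$ contains $n=\lfloor L/(K_2r)\rfloor^3$ translates of the support of $\widetilde w$ at mutual distances greater than $\max(2r,2m+2)$. If $L\ge K_2r$, then $na\ge cL^3r^{-5-2m}$, and Lemma B.6 gives the lower bound. If $L<K_2r$, then $L^3r^{-5-2m}\le K_2^3$, and the asserted bound is nonpositive for small $c$.

*Upper bound.* For integers $n,J\ge1$, define $b$ on $[0,3]$ by
$$b(3\sin^2\vartheta)=\Big(\frac{\sin(2n+1)\vartheta}{(2n+1)\sin\vartheta}\Big)^{2J}.$$
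This is a polynomial of degree $2Jn$, with
$$b(0)=1,\qquad0\le b(t)\le\min\{1,(n^2t)^{-J}\}.\tag{C.3}$$
Write $1-b(t)=tu(t)$, where $u$ is a polynomial. Put $s_j=\sin k_j$ and $h=\sum_js_j^2$. Let $C'$ have the symbol
$$(1-b(h))^2\,\widehat C_m(k)=\kappa\,s_3^{2m}\,u(h)^2\,(s_1^2+s_2^2+s_3^2)\,hM(s).\tag{C.4}$$
By Lemma B.4, $C'$ is a finite sum of terms $Z^*Z$ with $Z$ of range $O(Jn)$. Thus $C'_{\Lambda_L}\in\Sigma_{KJn}$. Since $0\le C'\le C_m\le I/27$, Lemma B.2 gives $I-C'_{\Lambda_L}\in\Sigma_{2KJn}$. By (2.1) and Proposition 2.4(ii), the Gaussian state $\rho'$ of $C'_{\Lambda_L}$ belongs to $\mathcal P_{4KJn}$.

The symbol of $C_m-C'$ lies between $0$ and $2b(h)\widehat C_m$. Lemma B.1 and (2.1) therefore give
$$\tfrac12\|\rho_{G_m,L}-\rho'\|_1\le\operatorname{Tr}(C_m-C')_{\Lambda_L}\le KL^3\int_{[-\pi,\pi]^3}h^{m+1}\min\{1,(n^2h)^{-J}\}\,dk.$$
The function $h$ has eight zeros on the torus, and is comparable to the squared distance from them. With $J=m+3$, the integral is $O(n^{-5-2m})$. Taking $n$ proportional to $r$ proves the upper bound for large $r$. For bounded $r$ it holds after increasing $K$. ∎

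**Proof of Corollary 4.2.** For $d=3$, the exponents $3/(5+2m)$ are positive and distinct. For $d>3$, place independent copies of $G_m$ on the parallel three-dimensional slices. The proof of the lower bound applies with all witnesses in one slice. The preparation can be carried out slice by slice, with total error at most $KL^dr^{-5-2m}$. The exponent thus lies between $3/(5+2m)$ and $d/(5+2m)$. These exponents are positive and tend to zero, so infinitely many of them are distinct. ∎

**Proof of Theorem 4.3.** Let $j$ be the largest integer with $2^{j+1}\le L$, and put $R=2^{\beta j}$. Then $Q_j\subset\Lambda_L$ has side at least $L/4$, and $R$ is comparable to $L^\beta$. By Lemmas B.4 and B.5, every translate of $w$ supported in $Q_j$ satisfies
$$-Ka\le\operatorname{Tr}(wC^\beta)\le-a,\qquad\operatorname{Tr}(wC^\beta w)\le Ka,\qquad a=\kappa R^{-2}.\tag{C.5}$$
For large $L$, the square $Q_j$ contains $n\ge c(L/R)^2$ such translates at mutual distances greater than $\max(\eta R,2)$. Apply Lemma B.6 with $r=\eta R/2$. Since $na\ge cL^{2-4\beta}$, the first estimate follows.

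For the second estimate, treat separately each $Q_j$ that meets $\Lambda_L$. Use (C.4) with $m=0$ and with $s_3$ equal to the constant $2^{-\beta j}\ge L^{-\beta}$, and compress to $Q_j\cap\Lambda_L$. Now $h\ge L^{-2\beta}$. With $n=\lceil2L^\beta\rceil$ and $J=\lceil2\log_2L\rceil$, (C.3) gives $b(h)\le4^{-J}\le L^{-4}$. As in the proof of Theorem 4.1, we obtain a state of light cone $O(Jn)=O(L^\beta\log L)$ at trace distance at most $KL^2\cdot L^{-4}$. ∎

**Proof of Theorem 3.2.** The upper bound is the usual localization by a quadratic partition of unity. Put $l=\lfloor r/2\rfloor+1$. Let $\chi(x)$ be proportional to $\prod_j(l-|x_j|)_+$, with $\sum_x\chi(x)^2=1$, and let $\chi_z$ be multiplication by $\chi(\cdot-z)$. The matrix $F=\sum_z\chi_zG\chi_z$ is admissible, and its compressions lie in $\Sigma_r$. Moreover,
$$|(G-F)_{ab}|=\tfrac12|G_{ab}|\sum_z\big(\chi(x_a-z)-\chi(x_b-z)\big)^2\le Kr^{-2}|x_a-x_b|^2|G_{ab}|.$$
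The Schur test gives $\|G-F\|\le Kr^{-2}$, and Proposition 2.4(ii) provides $\sigma$.

For the lower bound, note that a matrix which is nonnegative on vectors of support diameter at most $r$ has nonnegative trace against every element of $\Sigma_r$. By (2.1), any such matrix $w$, supported in some $\Lambda_L$, gives
$$e_r(G)\ge-\operatorname{Tr}(wC)/\|w\|_1.$$
For $d=3$, use (C.2) with $m=0$ and $R=\max(R_1,r/\eta)$. For $d>3$, use the same witness in one slice of the stacked state. For $d=2$ and large $r$, use (C.5) with the least $j$ for which $\eta2^{\beta j}\ge r$. In each case $R$ is comparable to $r$, so $e_r(G)\ge cr^{-2}$. Since $e_r$ is nonincreasing, the bound extends to all $r\ge1$. ∎
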